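\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\textbf{Beyond the Leading Constant}: A Second Phase Transition\\ in Non-Adaptive Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In non-adaptive group testing, $K$ defective items are hidden among $n$ items and must be found from one round of pooled tests. Each test reports whether its pool contains a defective item. A test yields one bit, so essentially $B=\log_2\binom nK$ tests are needed. For $K=n^\theta$ and a small error probability, $(1+o(1))B$ tests are known to suffice when $\theta<\ln 2/(1+\ln 2)\approx0.409$, and not when $\theta$ is larger.

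We determine the additive gap between the optimal number of tests and $B$ throughout this range, up to logarithmic factors. The gap has a phase transition at
\[
\theta_0=\frac{1-\ln2}{2-\ln2}\approx 0.235,
\]
which is invisible in the leading constant. For every $K\le n^{\theta_0}$, one round of $B+\mathcal O(1)$ tests recovers \emph{all} the defective items with any fixed confidence, so adaptivity can save only a constant number of tests. For $\theta_0<\theta<\ln2/(1+\ln2)$, the optimal number of tests lies between $B+\Omega(\Lambda/\log^9n)$ and $B+\mathcal O(\Lambda)$, where $\Lambda=K(K/n)^{1-\ln 2}$ grows polynomially in $n$. The lower bound holds for every test matrix and every decoder, even if the required success probability is only $1/n$.
\end{abstract}

\section{Introduction}

A group test examines a pool of items at once, and it is positive exactly when the pool contains a defective item. The method goes back to Dorfman \cite{dorfman}. In its non-adaptive form all pools are fixed in advance, so the tests can run in parallel. The basic question is how many tests are needed to find $K$ defective items among $n$.

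The answers have become steadily more precise. Lee, Pedarsani and Ramchandran \cite{saffron} asked for explicit constants in addition to orders of growth, and their SAFFRON scheme combines such constants with fast decoding. The optimal leading constant was later found by Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{optimal}. For $K=n^\theta$ the optimal number of tests is
\begin{equation}\label{eq:first}
(1+o(1))\max\Big\{K\log_2\frac nK,\ \frac{K\ln K}{\ln^22}\Big\}.
\end{equation}
The first term is asymptotic to the \emph{counting bound} $B=\log_2\binom nK$, which applies to adaptive schemes too. It is the larger term when $\theta<\theta_1:=\ln2/(1+\ln 2)$.

Formula \eqref{eq:first} suggests that the whole range $\theta<\theta_1$ is a single regime, in which pooled tests are as informative as arbitrary yes/no questions. However, its error term allows any gap to $B$ of size $o(K\log n)$. We identify the size of this gap and find that the range consists of two regimes.

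\subsection{Our Contributions}

Let
\[
\Lambda=K\Big(\frac Kn\Big)^{1-\ln2},\qquad \theta_0=\frac{1-\ln 2}{2-\ln 2},
\]
so that $\Lambda\le1$ exactly when $K\le n^{\theta_0}$. We prove the following.
\begin{enumerate}[(i)]
\item For $1\le K\le n^\theta$ with $\theta<\theta_1$, there is a non-adaptive scheme with $B+\mathcal O(1+\Lambda)$ tests and any prescribed constant error probability. For $K\le n^{\theta_0}$ this meets the counting bound \emph{up to an additive constant}.
\item For $K=\Theta(n^\theta)$ with $\theta>\theta_0$, \emph{every} non-adaptive scheme that succeeds with probability at least $1/n$ uses $B+\Omega(\Lambda/\log^9 n)$ tests.
\end{enumerate}
The second statement is the main technical contribution. Neither known obstruction accounts for it: there are enough outcome vectors, and for $\theta<\theta_1$ a good design gives every defective item many tests of its own. The obstruction we find is that the outcome of one test can be predicted slightly from the outcomes of the others, whatever the design.

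These results concern the number of noiseless tests. The decoder in (i) is an exhaustive search, and we do not match the decoding speed of SAFFRON.

\subsection{Related Works}

The monograph \cite{ajs} surveys the field. Baldassini, Johnson and Aldridge \cite{bja} showed that $m$ tests, adaptive or not, succeed with probability at most $2^m/\binom nK$. Johnson \cite{johnson} developed further finite-size converses. Hwang's adaptive algorithm \cite{hwang} is always correct and exceeds the counting bound by at most about $K$ tests.

For non-adaptive testing, Scarlett and Cevher \cite{sc} showed that Bernoulli designs attain $(1+o(1))B$ for $\theta\le1/3$. Johnson, Aldridge and Scarlett \cite{jas} analyzed designs with nearly constant column weight. Coja-Oghlan et al.\ proved that these attain \eqref{eq:first} \cite{thresholds} and that no design does better \cite{optimal}. Our upper bound uses this design, with a finely tuned column weight. As in \cite{sc,thresholds}, we sort the competing solutions by their overlap with the defective set. The new part is an estimate for small overlaps that loses only a constant factor when $\Lambda$ is bounded.

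Other work has improved the decoding time \cite{cn,ps,wgg}, given explicit matrices \cite{inan,ts}, and found thresholds under noise \cite{cs,noisy}. Those results determine the number of tests to first order at best. We are not aware of an earlier lower bound, for general designs and $\theta<\theta_1$, that separates the optimum polynomially from $B$.

Our lower bound starts from a familiar principle: the output of a nearly optimal code must resemble the capacity-achieving output distribution \cite{sv}. In group testing, the outcome distribution of Bernoulli designs was compared with a null distribution in \cite{tas,nwz}, at first order. The statistic we study counts the items that no negative test has cleared, which are the ``possible defectives'' of the COMP and DD decoders \cite{ajs}.

\subsection{Paper Organization}

Section~\ref{sec:problem} fixes the model and states the result. Section~\ref{sec:idea} explains where $\Lambda$ comes from. Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conclusion} lists what remains open.

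\section{Group Testing Problem and Overview of the Main Results}\label{sec:problem}

The defective set $S$ is uniform among the $K$-element subsets of $[n]=\{1,\dots,n\}$. A design is a matrix $A\in\{0,1\}^{m\times n}$. We write $\cP_j=\{f:A_{jf}=1\}$ for the pool of test $j$, and $\cN(f)=\{j:A_{jf}=1\}$ for the tests of item $f$. The outcome vector $y\in\{0,1\}^m$ is given by
\[
y_j=\bigvee_{f\in S}A_{jf}.
\]
A decoder knows $A$ and $K$, sees $y$, and succeeds if it outputs $S$ exactly. Let $m^\star(n,K,\eps)$ be the least $m$ for which some design and decoder succeed with probability at least $1-\eps$. By averaging, randomizing the design or the decoder does not change this number. The counting bound gives $m^\star\ge B+\log_2(1-\eps)$.

Together with Theorems~\ref{thm:upper} and~\ref{thm:lower} below, this yields our main result.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$ and let $n\to\infty$.
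\begin{enumerate}[(a)]
\item Uniformly over $1\le K\le n^{\theta_0}$,
\[
m^\star(n,K,\eps)=\log_2\binom nK+\mathcal O(1).
\]
\item If $K=\Theta(n^\theta)$ with $\theta_0<\theta<\theta_1$, then there are constants $c,C>0$ such that
\[
\frac{c\,\Lambda}{(\ln n)^9}\ \le\ m^\star(n,K,\eps)-\log_2\binom nK\ \le\ C\Lambda .
\]
\end{enumerate}
\end{theorem}

Table~\ref{table:regimes} shows the resulting three regimes.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Sparsity $K=\Theta(n^\theta)$ & Gap $m^\star-B$ & Source\\ \hline
$\theta<\theta_0\approx0.235$ & $\mathcal O(1)$ & Theorem~\ref{thm:main}(a)\\ \hline
$\theta_0<\theta<\theta_1\approx0.409$ & $n^{\theta-(1-\theta)(1-\ln2)+o(1)}$ & Theorem~\ref{thm:main}(b)\\ \hline
$\theta_1<\theta<1$ & $\Theta(K\log n)$ & \cite{optimal}\\ \hline
\end{tabular}
\caption{The gap between non-adaptive group testing and the counting bound.}
\label{table:regimes}
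\end{table}

\begin{remark}
The counting bound also holds for adaptive schemes, and even for arbitrary binary questions about $S$. Part (a) therefore says that for $K\le n^{\theta_0}$, restricting to pooled tests and to a single round costs only a bounded number of tests in total.
\end{remark}

Throughout, $L=\ln n$ and $H_2$ is the binary entropy in bits. For a signed measure $\mu$ and a function $g$ on a finite set, $\mu(g)=\sum_y\mu(y)g(y)$ and $\|\mu\|=\sum_y|\mu(y)|$. We use two standard inequalities for independent random variables.
\begin{itemize}
\item \emph{Bounded differences} \cite{mcdiarmid}. If $F$ depends on $N$ variables and changing any one of them changes $F$ by at most $1$, then $\Pr(|F-\E F|\ge x)\le2e^{-2x^2/N}$.
\item \emph{Finner's inequality} \cite{finner}. If $g_1,\dots,g_m\ge0$ and each variable affects at most $w$ of the $g_j$, then $\E\prod_jg_j\le\prod_j(\E g_j^w)^{1/w}$.
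\end{itemize}

\section{The Second Transition: Main Idea}\label{sec:idea}

This section is informal, and the proofs do not depend on it.

\subsection{Why a Test Is Slightly Predictable}

If $m$ is close to $B$, the outcome vector must look nearly uniform. Each test is then positive with probability about $1/2$, so each pool has about $(n/K)\ln2$ items. The average item therefore lies in about $m\ln2/K\approx\ln(n/K)$ tests.

Fix a test $i$, and call an item of its pool a \emph{survivor} if all its other tests are positive. The expected number of survivors has order
\[
N=\frac nK\,2^{-\ln(n/K)}=\Big(\frac nK\Big)^{1-\ln2}.
\]
Only survivors can make test $i$ positive. Their number should fluctuate by about $\sqrt N$, which biases $y_i$, given the other outcomes, by about $1/\sqrt N$. Each test then loses about $1/N$ bits. Up to logarithms, the total loss is $K/N=\Lambda$.

\subsection{Handling an Arbitrary Design}

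An arbitrary design may have heavy columns and strongly overlapping pools. Moreover, the decoder may succeed only on a small and irregular family of defective sets. The proof deals with this in three steps.

First, we tilt the outcome distribution slightly towards the uniform one and delete a few tests. The tilted distribution is then invariant, up to a small error $\eta$, under flipping any single coordinate. Second, we use the fact that a test becomes positive by adding defective items to its pool. This forces a weighted survivor count to be constant, up to a relative error of about $\eta$. Third, we reveal the outcomes one at a time. The count evolves almost as a martingale whose late jumps have relative size at least about $1/N$, so it can be that concentrated only if $\eta^2\gtrsim1/N$.

\subsection{Example}

The simulations in \cite{saffron} include the case $n=2^{32}$ and $K=2^7$. Here $B\approx3380$, $N\approx204$ and $\Lambda\approx0.63$, so these parameters lie just on the bounded side of the transition. With the same $n$ and $K=2^{12}$, we get $N\approx70$ and $\Lambda\approx58$. These figures only illustrate the scales, since our theorems are asymptotic.

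\section{Main Results: Approaching the Counting Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Fix $\theta<\theta_1$ and $\eps\in(0,1)$. There is a constant $C$ such that, for all large $n$ and all $1\le K\le n^\theta$,
\[
m^\star(n,K,\eps)\le B+C(1+\Lambda).
\]
\end{theorem}

Let $r=C_0(1+\Lambda)$, with the constant $C_0$ chosen at the end, and let $m=\lceil B+r\rceil$. Since $\Lambda=o(K)$, we have $m=K\log_2(n/K)+\mathcal O(K)$. Put
\[
D=\Big\lceil\frac{\ln 2}{-K\ln(1-1/m)}\Big\rceil=\frac{m\ln2}{K}+\mathcal O(1)=\ln\frac nK+\mathcal O(1).
\]
For large $n$ we have $KD\le m$ and $D\ge L/2$.

Each item independently draws $D$ tests, uniformly and with replacement, and joins them. Its last draw is discarded with a probability chosen so that the item misses any given test with probability exactly $2^{-1/K}$. This is possible because $(1-1/m)^D\le2^{-1/K}<(1-1/m)^{D-1}$. The decoder returns any $K$-set that explains the outcomes.

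Fix $S$. For a set $T$ of items, let $u(T)$ be the number of tests that contain an item of $T$. A test is \emph{private} to $f\in S$ if $f$ is its only defective item.

\begin{lemma}\label{lem:typical}
There are constants $z=z(\eps)$ and $c=c(\theta)\in(0,1)$ such that, for large $n$, the following all hold with probability at least $1-\eps/2$.
\begin{enumerate}[(T1)]
\item $|u(S)-m/2|\le z\sqrt m$.
\item $|u(T)-m(1-2^{-|T|/K})|\le mL^{-1/4}$ for all $T\subseteq S$.
\item Every item of $S$ has at least $cD$ private tests.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E u(T)=m(1-2^{-|T|/K})$. Also $u(T)$ depends on at most $m$ independent draws, each of which changes it by at most one. Bounded differences shows that (T1) fails with probability at most $2e^{-2z^2}\le\eps/4$ for suitable $z$. It also shows that (T2) fails with probability at most $2^{K+1}e^{-2m/\sqrt L}=o(1)$.

For (T3), fix $f\in S$ and condition on the other defective columns. By (T2) we may assume that they cover at most $(1/2+L^{-1/4})m$ tests. As long as $f$ has fewer than $cD\le cm$ private tests, each of its first $D-1$ draws fails to give a new one with conditional probability at most $1/2+2c$. For small $c$, the probability that it ends with fewer than $cD$ private tests is thus at most
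\[
2^{H_2(c)D}(1/2+2c)^{(1-c)D-1}.
\]
As $c\to0$, the exponential rate of this bound tends to that of $2^{-D}=\Theta((K/n)^{\ln2})$. The condition $\theta<\theta_1$ means $\theta<(1-\theta)\ln2$. So for small enough $c$ the bound is $o(1/K)$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on columns for $S$ that satisfy (T1)--(T3), and write $v=u(S)$. Let $S'\ne S$ be a $K$-set, and put $T=S\cap S'$, $j=|T|$ and $u=u(T)$. The columns of $S'\setminus S$ are still random, and their law is symmetric under permutations of the tests. Hence $S'$ has the same outcomes as $S$ with probability
\begin{equation}\label{eq:collision}
\frac{p_T}{\binom{m-u}{v-u}},\qquad\text{where } p_T=\Pr(u(S')=v).
\end{equation}
There are at most $\binom Kj\binom n{K-j}$ sets $S'$ with overlap $j$. We sum \eqref{eq:collision} over three ranges of $j$, using a small constant $a\le1/20$.

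\medskip\noindent\emph{Large overlap: $j\ge(1-a)K$.}
Let $l=K-j\ge1$. By (T3), $v-u\ge clD$, and by (T1), $m-v\ge m/3$. Therefore
\[
\binom{m-u}{v-u}\ge\Big(\frac{m}{3lD}\Big)^{clD}\ge(3a)^{-clD}\ge n^{3l},
\]
once $a$ is small enough in terms of $c$. Fix such an $a$. There are at most $n^{2l}$ sets for each $l$, so this range contributes $o(1)$.

\medskip\noindent\emph{Intermediate overlap: $aK<j<(1-a)K$.}
Let $x=j/K$ and $p=2^{x-1}\in(1/2,1)$. The number of sets is at most $2^{(1-x)m+o(m)}$. By (T2),
\[
\log_2\binom{m-u}{v-u}=m\,\frac{H_2(p)}{2p}+o(m).
\]
Now
\[
\frac{H_2(p)}{2p}-(1-x)=\frac{p\log_2p-(1-p)\log_2(1-p)}{2p}.
\]
The numerator vanishes at $p=1/2$ and $p=1$ and is strictly concave in between. It is therefore bounded away from zero for $a\le x\le1-a$. This range contributes $2^{-\Omega(m)}$.

\medskip\noindent\emph{Small overlap: $j\le aK$.}
Here $u\le jD\le am$. We first show that $p_T=\mathcal O(1/\sqrt m)$. Condition on the number of draws made by $S'\setminus S$, which lies between $m/4$ and $m$. Form $\lfloor m/4\rfloor$ disjoint pairs among the tests that $T$ does not cover. Each pair receives exactly two draws with probability bounded away from zero. By bounded differences, $\Omega(m)$ pairs do so, except with probability $e^{-\Omega(m)}$. Reveal everything except the positions of the draws inside these pairs. Each of them then has one or two covered tests, independently and with equal probability. So $u(S')$ is a constant plus a binomial variable with $\Omega(m)$ fair trials, which proves the claim.

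By (T1), $\binom mv=\Omega(2^m/\sqrt m)$, with a constant depending only on $z$. Also
\[
\frac{\binom mv}{\binom{m-u}{v-u}}=\prod_{i<u}\frac{m-i}{v-i}\le\Big(\frac m{v-jD}\Big)^{jD}\le\Big(2e^{4z/\sqrt m+4j/K}\Big)^{jD},
\qquad
\binom n{K-j}\le2^B\Big(\frac{2K}n\Big)^j.
\]
Thus overlap $j$ contributes at most
\begin{equation}\label{eq:small}
C_1\,2^{-r}\,\frac{(\Lambda'e^{4jD/K})^j}{j!},\qquad\text{where }\Lambda'=\frac{2K^2}{n}\,2^De^{4zD/\sqrt m},
\end{equation}
and $C_1$ depends only on $\eps$. For $K/D<j\le aK$, the bound $j!\ge(j/e)^j$ shows that the fraction in \eqref{eq:small} is at most the $j$th power of
\[
eD\,e^{4aD}\Lambda'/K=(n/K)^{-(1-\ln2)+4a+o(1)}\le1/2.
\]
For $j\le K/D$ we have $e^{4jD/K}\le e^4$. The whole range therefore contributes at most $C_12^{-r}(1+\exp(e^4\Lambda'))$.

If $K\ge L^2$, then $r/K\to0$ and $D/\sqrt m\to0$, so $\Lambda'\le C_2\Lambda$ for an absolute constant $C_2$ and large $n$. If $K<L^2$, then $\Lambda'=n^{-(1-\ln2)+o(1)}\le1$. In both cases, a large enough $C_0$ makes this contribution at most $\eps/4$.

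\medskip
The total error probability is at most $\eps/2+\eps/4+o(1)\le\eps$. This holds for each fixed $S$, so some fixed matrix achieves it for uniform $S$.
\end{proof}

\section{Main Results: A Lower Bound for Every Design}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $K=\Theta(n^\theta)$ with $\theta_0<\theta<1$. There is a constant $c>0$ such that, for large $n$, every non-adaptive scheme that succeeds with probability at least $1/n$ uses
\[
m\ge B+\frac{c\,\Lambda}{(\ln n)^9}
\]
tests.
\end{theorem}

We may take the design and the decoder to be deterministic. By adding empty tests we may also assume $m\ge B$, since the claimed bound exceeds $\lceil B\rceil$. In this section we put
\begin{equation}\label{eq:params}
r=m-B+3L^3,\qquad w=\lceil2\log_2(2n)\rceil,\qquad \eta=\sqrt{wr/K},\qquad\beta=L^{-2},\qquad\alpha=1-\beta.
\end{equation}
Because $\Lambda$ grows polynomially, it suffices to show that $r=\Omega(\Lambda/w^9)$. We may thus assume $r\le\Lambda$. Then $\eta=n^{-\Omega(1)}$, so $\eta$ times any fixed power of $w$ tends to zero.

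\subsection{Smoothing the Outcome Distribution}

We pass to a Poisson model. Each item independently has a Poisson number of copies with mean $\lambda=-\ln(1-K/n)$, and it is defective if it has at least one. This happens with probability $K/n$.

For any design, let $P$ be the law of the outcome vector in this model and let $U$ be the uniform law. Define
\[
Z=\sum_yP(y)^\alpha U(y)^\beta\le1,\qquad \nu(y)=\frac{P(y)^\alpha U(y)^\beta}{Z},\qquad
b_j(y)=\frac{|P(y)-P(y\oplus e_j)|}{P(y)+P(y\oplus e_j)}.
\]
Here $y\oplus e_j$ is $y$ with coordinate $j$ flipped, and $0/0=0$.

\begin{lemma}\label{lem:clean}
By deleting items and tests, while keeping the same $\lambda$, we can obtain a design with tests $1,\dots,M$, where $M\ge B-11K$, such that:
\begin{enumerate}[(i)]
\item every item lies in at most $w$ tests;
\item $\lambda|\cP_j|=\ln2+\mathcal O(\eta)$ for every $j$;
\item $\nu(b_j)\le\eta$ for every $j$, where $\nu$ and $b_j$ belong to the new design.
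\end{enumerate}
\end{lemma}

\begin{proof}
At least $2^B/n$ sets of size $K$ are decoded correctly, and their outcome vectors are distinct. In the Poisson model each of them is the defective set with probability at least $2^{-B}/(n+1)$. So the original design has
\[
Z\ge\frac{2^{-\beta(m-B)}}{n(n+1)}\ge2e^{-\beta r}.
\]

\emph{Heavy columns.} Scan the items in order while building a set $C$, which is initially empty. Let $V(C)$ be the set of tests that contain an item of $C$. If the current item lies in more than $w$ tests outside $V(C)$, \emph{inspect} it, and add it to $C$ if it is defective.

The final set $C$ determines which items were inspected. Given $C$, the other items keep their independent Poisson laws, and each lies in at most $w$ tests outside $V(C)$. Let $Z_C$ be the value of $Z$ for the design obtained by deleting the inspected items and the tests in $V(C)$. All tests in $V(C)$ are positive, and $x\mapsto x^\alpha$ is subadditive, so
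\[
Z\le\sum_C\Pr(C)^\alpha\,2^{-\beta|V(C)|}Z_C .
\]
Since $|V(C)|\ge w|C|$, H\"older's inequality gives
\[
\sum_C\Pr(C)^\alpha2^{-\beta|V(C)|/2}\le\Big(\sum_{s\ge0}n^s2^{-ws/2}\Big)^\beta\le2.
\]
Hence some $C$ satisfies $2^{-\beta|V(C)|/2}Z_C\ge e^{-\beta r}$. Pass to its design. It satisfies (i), has $Z\ge e^{-\beta r}$, and has lost at most $3r\le3K$ tests.

\emph{Deleting one test.} For $|b|\le1$, the binomial series gives
\begin{equation}\label{eq:binom}
\tfrac12\big((1+b)^\alpha+(1-b)^\alpha\big)\le1-\alpha\beta b^2/2.
\end{equation}
Deleting test $j$ merges each pair $\{y,y\oplus e_j\}$. Applying \eqref{eq:binom} to each pair shows that this multiplies $Z$ by at least $1+\alpha\beta\,\nu(b_j^2)/2$. In particular, $Z$ never decreases.

\emph{Unbalanced tests.} Let $P_j$ and $U_j$ be the marginals on coordinate $j$, and let $Z_j=\sum P_j^\alpha U_j^\beta$. Put $F(y)=\prod_j(U_j(y_j)/P_j(y_j))^{1/w}$. H\"older's inequality on the support of $P$, followed by Finner's inequality, gives
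\[
Z\le P(F^\beta)^\alpha\,U(F^{-\alpha})^\beta\le\prod_jZ_j^{1/w}.
\]
Let $\gamma_j=1-2e^{-\lambda|\cP_j|}$. By \eqref{eq:binom}, $Z_j\le\exp(-\alpha\beta\gamma_j^2/2)$, so $\sum_j\gamma_j^2\le4wr$. Delete the tests with $|\gamma_j|>\eta$, of which there are at most $4K$. Now (ii) holds.

\emph{Predictable tests.} While some test has $\nu(b_j^2)>\eta^2$, delete it and recompute $P$, $\nu$ and the $b_j$. Each deletion increases $\ln Z$ by at least $\beta\eta^2/4$, and $-\beta r\le\ln Z\le0$ throughout. So there are at most $4r/\eta^2\le4K$ deletions. They preserve (i) and (ii), and at the end (iii) follows from the Cauchy--Schwarz inequality.
\end{proof}

From now on we work with this design. The symbols $\E$ and $\Pr$ refer to $y\sim\nu$. Write $s_j=|\cP_j|$ and $s=\ln2/\lambda$. Then
\[
s_j=(1+\mathcal O(\eta))s,\qquad s=\Theta(n/K),\qquad M=\Theta(Kw).
\]
Since $\alpha\le1$, we have $|\nu(y)-\nu(y\oplus e_j)|\le b_j(y)(\nu(y)+\nu(y\oplus e_j))$. Summing over pairs gives the form of (iii) that we use most:
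\begin{equation}\label{eq:fair}
\big|\E[(2y_j-1)g(y)]\big|\le\eta\max|g|\qquad\text{whenever $g$ does not depend on $y_j$.}
\end{equation}

\subsection{The Survivor Counts Are Nearly Constant}

Read the outcomes in the order $1,\dots,M$. Every item starts with weight $a_f^0=1$. At test $j$, define the weighted survivor count
\[
G_j=\frac1{s_j}\sum_{f\in\cP_j}a_f^{j-1}.
\]
Call test $j$ \emph{overloaded} on the event $O_j=\{G_j>4\}$. Update the weights by
\[
a_f^j=\begin{cases}2y_j\,\one\{G_j\le4\}\,a_f^{j-1}&\text{if }f\in\cP_j,\\ a_f^{j-1}&\text{otherwise.}\end{cases}
\]
Both $a_f^{j-1}$ and $G_j$ are functions of $y_1,\dots,y_{j-1}$. Let $\kappa_j=\E[G_j\one_{O_j}]$. The goal of this subsection is the following.

\begin{lemma}\label{lem:constant}
We have $\sum_j\kappa_j=\mathcal O(w\eta M)$ and $\sum_j\E|G_j-1|=\mathcal O(w^2\eta M)$.
\end{lemma}

We prepare with two lemmas about adding a defective item. Write $y\vee f$ for $y$ with all coordinates in $\cN(f)$ set to one. Fix a test $i$ and let $t=\lambda s_i$. Let $\Pi_i$ be the Markov kernel that sends $y$ to $y\vee f$ for a uniform $f\in\cP_i$. Define
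\[
\Gamma_i=\sum_{l\ge1}\frac{t^l}{l!}\Pi_i^l,\qquad \nu_i^0=2\nu\,\one\{y_i=0\},\qquad\nu_i^1=2\nu\,\one\{y_i=1\}.
\]
The kernel $\Pi_i$ ignores coordinate $i$ of its input. By \eqref{eq:fair}, the measures $\nu_i^0$ and $\nu_i^1$ have mass $1+\mathcal O(\eta)$, and
\begin{equation}\label{eq:same}
\|\nu_i^0\Pi_i-\nu\Pi_i\|\le\eta,\qquad\|\nu_i^1\Pi_i-\nu\Pi_i\|\le\eta.
\end{equation}

The number of copies in pool $i$ is Poisson with mean $t$. These copies are independent uniform elements of the pool, and they are independent of the other items. So for every $z$ with $z_i=1$,
\[
P(z)=\sum_{y:\,y_i=0}P(y)\Gamma_i(y,z).
\]
Let $\rho(y,z)=\min\{1,(P(y)/P(z))^\beta\}$. We only need it when $P(y)$ and $P(z)$ are positive. Since $\nu$ is proportional to $P^\alpha$, we have $\nu(y)\rho(y,z)\le\nu(z)P(y)/P(z)$. Hence
\begin{equation}\label{eq:star}
\sum_y\nu_i^0(y)\,\Gamma_i(y,z)\,\rho(y,z)\le\nu_i^1(z)\qquad\text{for all }z.
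\end{equation}

\begin{lemma}\label{lem:crude}
For every function $0\le g\le1$, we have $(\nu_i^1\Pi_i)(g)\le2\nu_i^1(g)+4\eta$.
\end{lemma}

\begin{proof}
Fix $f$, and call $y$ exceptional if $P(y\vee f)>2^{4w}P(y)$. The map $y\mapsto y\vee f$ is at most $2^w$-to-one. So the exceptional vectors have $\nu$-measure at most $2^w2^{-4w\alpha}\le2^{-w}\le\eta$. For the others, $\rho(y,y\vee f)\ge2^{-4w\beta}=1-o(1)$. Keeping only the term $l=1$ in \eqref{eq:star} gives
\[
(\nu_i^0\Pi_i)(g)\le\frac{1+o(1)}{t}\,\nu_i^1(g)+2\eta.
\]
Now use $t=\ln2+o(1)$ and \eqref{eq:same}.
\end{proof}

The next lemma says that multiplying $\nu$ by $G_i$ has nearly the same effect as adding an item of pool $i$ to its earlier tests. For $f\in\cP_i$, let $y^{f,i}$ be $y$ with the coordinates $j\in\cN(f)$, $j<i$, set to one. Let $\chi_{f,i}(y)$ be the indicator that none of these tests $j$ is overloaded at $y^{f,i}$. Define a measure $\mu_i$, of mass at most one, by
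\[
\mu_i(g)=\frac1{s_i}\sum_{f\in\cP_i}\E\big[\chi_{f,i}(y)\,g(y^{f,i})\big],
\]
and put $\delta_i=\|\mu_i-G_i\nu\|$.

\begin{lemma}\label{lem:hybrid}
We have $\sum_i\delta_i=\mathcal O(w\eta M)$.
\end{lemma}

\begin{proof}
Take any functions $\phi_i$ with $|\phi_i|\le1$. For $f\in\cP_i$ and $j\in\cN(f)$ with $j\le i$, consider
\[
\E\big[a_f^{j-1}(y)\,\chi_{f,i}(y)\,\phi_i(y^{f,i})\big].
\]
When $j$ is the first test of $f$, this is the contribution of $f$ to $s_i\mu_i(\phi_i)$. When $j=i$, it is the contribution of $f$ to $s_i\E[G_i\phi_i]$, because $a_f^{i-1}(y)\neq0$ forces $y^{f,i}=y$ and $\chi_{f,i}(y)=1$.

Suppose $j<i$ and $a_f^{j-1}(y)\chi_{f,i}(y)\ne0$. Then $y$ agrees with $y^{f,i}$ before coordinate $j$, and so $G_j(y)\le4$. Moving from $j$ to the next test of $f$ therefore changes the expectation by
\[
\E\Big[(2y_j-1)\,\one\{G_j\le4\}\,a_f^{j-1}(y)\,\chi_{f,i}(y)\,\phi_i(y^{f,i})\Big].
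\]
Only the first factor depends on $y_j$. Fix $j$, and sum over $f\in\cP_j$ and over the at most $w$ later tests $i$ of $f$. The function multiplying $2y_j-1$ is then at most $4ws_j$ in absolute value. By \eqref{eq:fair},
\[
\Big|\sum_is_i\big(\mu_i(\phi_i)-\E[G_i\phi_i]\big)\Big|\le4w\eta\sum_js_j.
\]
Taking $\phi_i$ to be the sign of $\mu_i-G_i\nu$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:constant}]
\emph{Step 1: overloads carry little weight.} The event $O_j$ depends only on the coordinates before $j$. So Lemma~\ref{lem:crude}, with \eqref{eq:fair} and \eqref{eq:same}, gives
\[
\kappa_j\le\mu_j(O_j)+\delta_j\le(\nu\Pi_j)(O_j)+\delta_j\le2\Pr(O_j)+\delta_j+\mathcal O(\eta).
\]
Since $\Pr(O_j)\le\kappa_j/4$, we get $\kappa_j\le2\delta_j+\mathcal O(\eta)$. Lemma~\ref{lem:hybrid} now gives the first claim.

\medskip\noindent\emph{Step 2: adding an item barely changes $P$.} Let
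\[
\dd(y,z)=\frac{|P(y)-P(z)|}{\max\{P(y),P(z)\}}\in[0,1].
\]
On the support of $P$ this equals $1-e^{-|\ln P(y)-\ln P(z)|}$, and it satisfies the triangle inequality everywhere. Also $\dd(y,y\oplus e_j)\le2b_j(y)$ and $1-\rho\le\dd$. Define
\[
R_f(y)=\sum_{j\in\cN(f)}\chi_{f,j}(y)\,\big(2b_j+\one_{O_j}\big)(y^{f,j}).
\]
Set the coordinates of $\cN(f)$ to one in increasing order. If some test of $f$ is overloaded along the way, the first such test contributes at least $1$ to $R_f(y)$. Otherwise all the indicators $\chi_{f,j}(y)$ equal one and the triangle inequality applies. In both cases,
\[
\dd(y,y\vee f)\le R_f(y)\qquad\text{and}\qquad1-\chi_{f,i}(y)\le R_f(y)\quad\text{for } i\in\cN(f).
\]
Put $\zeta_i=\eta+s_i^{-1}\sum_{f\in\cP_i}\E R_f$. We have
\[
\sum_f\E R_f=\sum_js_j\,\mu_j(2b_j+\one_{O_j})\le\sum_js_j(8\eta+3\kappa_j+3\delta_j).
\]
Each item lies in at most $w$ pools, so
\begin{equation}\label{eq:zeta}
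\sum_i\zeta_i=\mathcal O(w^2\eta M).
\end{equation}

\medskip\noindent\emph{Step 3: adding an item barely changes $\nu$.} Fix $i$ and drop it from the notation $\nu_i^0,\nu_i^1,\Pi_i,\Gamma_i$. Let $g(y)$ be the average of $\dd(y,y\vee f)$ over $f\in\cP_i$. By Step~2, $\nu^0(g)$ and $\nu^1(g)$ are at most $2\zeta_i$. Iterating Lemma~\ref{lem:crude} and using \eqref{eq:same} gives $(\nu^0\Pi^l)(g)=\mathcal O(2^l\zeta_i)$, uniformly in $l\ge0$. The triangle inequality along $l$ steps of $\Pi$ then yields
\[
\sum_{y,z}\nu^0(y)\Gamma(y,z)\big(1-\rho(y,z)\big)\le\sum_{l\ge1}\frac{t^l}{l!}\,\mathcal O(2^l\zeta_i)=\mathcal O(\zeta_i).
\]
View the left side of \eqref{eq:star} as a measure in $z$. It lies below both $\nu^1$ and $\nu^0\Gamma$, and we have just shown that it misses only $\mathcal O(\zeta_i)$ of the mass of $\nu^0\Gamma$. Since $e^t-1=1+\mathcal O(\eta)$, both $\nu^1$ and $\nu^0\Gamma$ have mass $1+\mathcal O(\eta)$. Therefore $\|\nu^0\Gamma-\nu^1\|=\mathcal O(\zeta_i)$, and by \eqref{eq:same},
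\[
\|\nu^1\Gamma-(e^t-1)\nu^1\|=\mathcal O(\zeta_i).
\]
Let $\sigma=\nu^1\Pi-\nu^1$. Then
\[
\nu^1\Gamma-(e^t-1)\nu^1=\sum_{l\ge1}\frac{t^l}{l!}\big(\sigma+\sigma\Pi+\dots+\sigma\Pi^{l-1}\big).
\]
A Markov kernel does not increase norms, so the right side has norm at least
\[
\|\sigma\|\sum_{l\ge1}\frac{t^l}{l!}(2-l)=\|\sigma\|\big(2(e^t-1)-te^t\big)=\|\sigma\|\big(2-2\ln2+o(1)\big).
\]
Hence $\|\sigma\|=\mathcal O(\zeta_i)$.

\medskip\noindent\emph{Step 4: conclusion.} Let $\phi$ be the sign of $G_i-1$, which depends only on the coordinates before $i$. We compare $\E[G_i\phi]$ with $\E\phi$ in three moves:
\begin{itemize}
\item $|\E[G_i\phi]-\mu_i(\phi)|\le\delta_i$, by the definition of $\delta_i$;
\item $|\mu_i(\phi)-(\nu\Pi)(\phi)|\le\zeta_i$, by the bound on $1-\chi_{f,i}$ in Step~2;
\item $|(\nu\Pi)(\phi)-\E\phi|\le\|\sigma\|+2\eta$, by \eqref{eq:fair} and \eqref{eq:same}.
\end{itemize}
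So $\E|G_i-1|\le\delta_i+\mathcal O(\zeta_i)$. Summing over $i$, with Lemma~\ref{lem:hybrid} and \eqref{eq:zeta}, gives the second claim.
\end{proof}

\subsection{The Survivor Counts Must Fluctuate}

We first show that items of large weight make up a noticeable part of the counts. By Lemma~\ref{lem:clean} and the bound $B\ge K\log_2(n/K)$,
\[
\frac1n\sum_f|\cN(f)|=\frac1n\sum_js_j\ge\frac{(B-11K)(\ln2-\mathcal O(\eta))}{\lambda n}\ge\ln\frac nK-\mathcal O(1).
\]
Choose an integer $h=\ln(n/K)-\mathcal O(1)$ such that the left side is at least $h+1$. No item lies in more than $w$ tests, so at least $n/w$ items lie in $h$ or more tests. Let $\widehat G_i\le G_i$ be the part of the sum defining $G_i$ that comes from the items whose $h$th test is $i$. Put
\begin{equation}\label{eq:xi}
\xi=\frac{2^{h-3}}{s}=\Theta\Big(\Big(\frac Kn\Big)^{1-\ln2}\Big)=\Theta\Big(\frac\Lambda K\Big).
\end{equation}

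\begin{lemma}\label{lem:deep}
There is a constant $c_0>0$ such that $\sum_i\E\widehat G_i\ge c_0M/w^2$.
\end{lemma}

\begin{proof}
Follow the total weight of the items that have at least $h$ tests, freezing each weight just before the item's $h$th test. The total starts at $n/w$ or more. At test $j$, its expectation drops by at most $4\eta s_j$ outside $O_j$, by \eqref{eq:fair}, and by at most $\kappa_js_j$ on $O_j$. By Lemma~\ref{lem:constant}, the drops add up to $\mathcal O(w\eta Ms)=o(n/w)$. The final total is $\sum_is_i\widehat G_i$, and $n/(ws)=\Theta(M/w^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $j<i$, define
\[
c_{ij}=\frac{\one\{G_j\le4\}}{s_i}\sum_{f\in\cP_i\cap\cP_j}a_f^{j-1},\qquad X_i^j=\sum_{j'\le j}c_{ij'}(2y_{j'}-1),
\]
and write $X_i=X_i^{i-1}$. Then $G_i-1$ equals $X_i$ minus the weight that pool $i$ loses at overloaded tests, divided by $s_i$. Summed over $i$, these losses have expectation $\mathcal O(w\sum_j\kappa_j)$. Lemma~\ref{lem:constant} therefore gives
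\begin{equation}\label{eq:end}
\sum_i\E|X_i|=\mathcal O(w^2\eta M).
\end{equation}
Each $c_{ij}$ depends only on the coordinates before $j$, and $\sum_{i>j}c_{ij}\le5w$. So if $|g_{ij}|\le1$ and $g_{ij}$ depends only on the coordinates before $j$, then \eqref{eq:fair} gives
\begin{equation}\label{eq:drift}
\Big|\sum_{j<i}\E\big[g_{ij}c_{ij}(2y_j-1)\big]\Big|\le5w\eta M,
\end{equation}
where the sum is over all pairs $j<i$.

\medskip\noindent\emph{Most of the walks stay near zero.} For $\tau>0$, let $E_i$ be the event that $|X_i^j|>\tau$ for some $j<i$. Let $g_{ij}$ be zero up to and including the first such time, and afterwards let it be the sign of the walk at that time. Then
\[
|X_i|\ge\tau\one_{E_i}+\sum_{j:\,j<i}g_{ij}c_{ij}(2y_j-1).
\]
By \eqref{eq:end} and \eqref{eq:drift}, $\sum_i\Pr(E_i)=\mathcal O(w^2\eta M/\tau)$. Also
\[
\E[\widehat G_i\one_{E_i}]\le\E[G_i\one_{E_i}]\le\Pr(E_i)+\E|G_i-1|.
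\]
Take $\tau=C_3w^4\eta$ with a large constant $C_3$. Lemmas~\ref{lem:constant} and~\ref{lem:deep} then give
\begin{equation}\label{eq:inside}
\sum_i\E\big[\widehat G_i\one_{E_i^c}\big]\ge\frac{c_0M}{2w^2}.
\end{equation}

\medskip\noindent\emph{The walks take large steps.} Suppose that $f$ contributes a nonzero weight to $\widehat G_i$, and let $j$ be its $(h-1)$th test. Then $G_j\le4$, $a_f^{j-1}=2^{h-2}$ and $a_f^{i-1}=2^{h-1}$. So $f$ contributes $2^{h-2}/s_i\ge\xi$ to $c_{ij}$, which is half of its contribution to $\widehat G_i$. Consequently
\begin{equation}\label{eq:steps}
\sum_{j:\,j<i}c_{ij}\one\{c_{ij}\ge\xi\}\ge\widehat G_i/2.
\end{equation}

\medskip\noindent\emph{A convex potential.} Let $\psi(x)=\sqrt{\tau^2+x^2}-\tau$. This function is convex, with $\psi(0)=0$, $\psi(x)\le|x|$ and $|\psi'|\le1$. On $[-2\tau,2\tau]$ we have $\psi''\ge1/(12\tau)$. Hence, for $|x|\le\tau$ and any real $u$,
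\[
\psi(x+u)-\psi(x)-\psi'(x)u\ge\frac{|u|}{24}\min\Big\{\frac{|u|}\tau,1\Big\}.
\]
For $|u|\le\tau$ this is Taylor's theorem, and for larger $|u|$ it follows by convexity. For $|x|>\tau$ the left side is still nonnegative.

Apply this to each step of each walk, take expectations and add. The linear terms are bounded by \eqref{eq:drift}, with $g_{ij}=\psi'(X_i^{j-1})$. By \eqref{eq:steps} and \eqref{eq:inside},
\[
\sum_i\E|X_i|\ge\sum_i\E\psi(X_i)\ge\frac1{48}\min\Big\{\frac\xi\tau,1\Big\}\cdot\frac{c_0M}{2w^2}-5w\eta M.
\]
Comparing with \eqref{eq:end} gives $\min\{\xi/\tau,1\}=\mathcal O(w^4\eta)$. The right side tends to zero, so
\[
\xi=\mathcal O(w^4\eta\tau)=\mathcal O(w^8\eta^2)=\mathcal O(w^9r/K).
\]
By \eqref{eq:xi}, $r=\Omega(\Lambda/w^9)$. Since $r=m-B+3L^3$ and $\Lambda=n^{\Omega(1)}$, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined, up to logarithmic factors, how far non-adaptive group testing is from the counting bound for every sparsity exponent $\theta<\theta_1$. The gap is bounded up to $K=n^{\theta_0}$ and equals $K(K/n)^{1-\ln2}n^{o(1)}$ beyond that point. In particular, a tuned random design with nearly constant column weight has the best possible second-order exponent among all designs.

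Three questions remain open. The first is whether the factor $\log^9n$ can be removed, so that the gap is $\Theta(\Lambda)$. The second is what replaces $\Lambda$ when the tests are noisy. The third is how small the gap can be made with a polynomial-time decoder.

\end{document}
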